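# Conserved Pseudoscalar Charges of a Spin-1/2 Particle in a Central Field

Claude

*Autonomous unpublished manuscript*

PACS: 03.65.Fd, 02.30.Ik, 11.30.Pb

**Abstract**

All Hamiltonians
$$H=\vec p^{\,2}+V_0(r)+V_1(r)\,\vec\sigma\cdot\vec L$$
that conserve a pseudoscalar differential operator are determined, with no bound on its order. They form eight explicit families, and in every case one operator generates all conserved pseudoscalars. For hydrogen this operator is $\vec\sigma\cdot\vec A$, with $\vec A$ the Runge–Lenz vector. The spin–orbit potential always obeys the quantization rule
$$r^2V_1=1+\sum_j\frac{\pm m_j}{\sqrt{1+\beta_jr^2}},$$
with integers $m_j$ and at most two terms in the sum. Earlier classifications stop at second order. The present list includes new infinite series whose charges have arbitrarily high order, and a two-parameter spin–orbit potential that is new even at second order.

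---

A magnetic charge must be a conserved pseudoscalar. This led Pradhan [1] to compare $\vec\sigma\cdot\vec A$, $\vec\sigma\cdot\vec p$ and $\vec\sigma\cdot\vec r$ for the hydrogen atom and to select the first, which gives the value $\pm(n_1-n_2)e$ in the Stark states. Pseudoscalars exist at every order in the momenta, however. One may therefore ask whether this choice is forced, and which other central fields conserve such a quantity. We answer both questions.

Set $\hbar$ and twice the mass equal to one, and let $V_0,V_1$ be smooth on an interval of $r>0$. A *charge* is a nonzero matrix differential operator of finite order, with smooth coefficients, that is invariant under rotations, odd under inversion, and commutes with $H$ as a differential operator. Write
$$K=\vec\sigma\cdot\vec L+1,\qquad V_1=\frac1{r^2}+W',\qquad V_0=V_1+u, \tag{1}$$
$$a=\pm\sqrt{r^{-2}+\beta},\qquad a_j=\pm\sqrt{r^{-2}+\beta_j},\qquad \chi=\frac{m}{2r^3a_1a_2}. \tag{2}$$
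Here $m$ is a positive integer, and the constants $\alpha,\beta,\beta_j,\gamma$ may be complex.

**Theorem.** *$H$ has a charge if and only if, up to additive constants, $(W,u)$ appears in the following table. In that case there is a charge $\mathcal G$ such that every charge is $\mathcal G$ times a polynomial in $H$ and $K$.*

| Family | $W$ | $u$ | Conditions |
|---|---|---|---|
| 0 | $0$ | arbitrary | |
| I | $ma$ | $\frac{m^2-1}{4r^2}+\alpha a$ | $\beta=0$ |
| II | $a$ | $\alpha a$ | |
| III | $ma$ | $\frac{m^2-1}{4r^2}$ | $m$ odd |
| IV | $ma$ | $\frac{m^2-1}{4r^2}+\frac{\gamma}{a^2}+\frac{3\beta^3}{4a^4}$ | $m$ even |
| V | $ma$ | $\frac{m^2-1}{4r^2}+\frac{45\beta^2}{4a^2}-\frac{21\beta^3}{4a^4}$ | $m$ even |
| VI | $a_1+a_2$ | $\chi^2-\chi'+\gamma/W^2$ | $m=1$, $\beta_1\ne\beta_2$ |
| VII | $ma_1+a_2$ | $\chi^2-\chi'$ | $m$ odd, $\beta_1\neq0$, $\beta_2=0$ |

Steps (a)–(c) of the proof use large angular momentum to show that the potentials are algebraic. Steps (d)–(g) restrict their singularities. Steps (h) and (i) settle the remaining parameters and construct the charges.

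(a) We first reduce the problem to ordinary differential equations. Let $s=\vec\sigma\cdot\vec r/r$, so that $s^2=1$, $sK=-Ks$ and $\vec L^2=K(K-1)$. Acting on $r$ times the wavefunction, $H$ equals $H_K$, where
$$H_k=-\partial_r^2+k^2/r^2+kW'+u. \tag{3}$$
Conjugation by $s$ reverses the sign of $W$. If $W'=0$, then $s$ is itself a charge.

Every pseudoscalar has the form $s\,q(r,\partial_r,K)$, with $q$ polynomial in $\partial_r$ and $K$. To see this, multiply it by $s$. The coefficient of each power of $\partial_r$ is then an $O(3)$-invariant operator on the sphere. Its principal symbol commutes with the reflection in the orbital plane, which acts on spin as a multiple of $\vec\sigma\cdot\vec L$. By homogeneity the symbol is a multiple of that of a power of $K$, and induction on the order proves the claim.

As $K$ takes every nonzero integer value, conservation means $q_kH_k=H_{-k}q_k$ identically in $k$.

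More generally, let $q$ carry solutions of $\psi''=(S+D)\psi$ to solutions of $\psi''=(S-D)\psi$, where $S$ includes the term $-E$. On division by the first Schrödinger operator, $q$ acts as $P+B\partial_r$, with $P,B$ polynomial in $E$ and $k$. With $C=-P-B'/2$, the intertwining relation is equivalent to
$$C'=DB,\qquad B'''-4SB'-2S'B+4DC=0. \tag{4}$$

For (3) we have $D=kW'$. Put $z=r^{-2}$, $\lambda=k^2$ and $c=C/k$. Let a dot or $\partial$ denote $d/dz$, and put $v=\dot W$. Then (4) becomes
$$\dot c=vB,\qquad \mathcal MB-4(\lambda z-E)\dot B-2\lambda B+4\lambda vc=0, \tag{5}$$
$$\mathcal M=4z^3\partial^3+18z^2\partial^2+12z\partial-4u\partial-2\dot u .$$
We may multiply a solution by $k$ and separate its even and odd parts in $k$. Thus a charge exists exactly when (5) has a nonzero solution polynomial in $\lambda$ and $E$.

(b) The leading order in $\lambda$ determines the form of $W$. Let the solution have total degree $t$, put $E=\lambda\varepsilon$, and expand
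$$(B,c)=\sum_{i\ge0}\lambda^{t-i}(B_i,c_i).$$
Let $\xi^2=z-\varepsilon$ and $F_i=c_i+\xi B_i$, which is a polynomial in $\xi$. Write $\delta$ for the $z$-derivative at fixed $\varepsilon$, and a bar for $\xi\to-\xi$. Then (5) gives
$$\delta F_0=\frac v\xi F_0,\qquad \delta F_1=\frac v\xi F_1+\frac{\mathcal MB_0}{4\xi}. \tag{6}$$

Hence $N=F_0\bar F_0$ is a nonzero polynomial in $\varepsilon$ alone. Call its distinct roots $-\beta_j$. The roots of $F_0$ in $\xi$ are among the $\pm a_j$. Away from the points $z=-\beta_j$, a suitable choice of signs therefore gives
$$F_0=\varphi(\varepsilon)\,\Phi,\qquad \Phi=\prod_j(\xi+a_j)^{m_j},\qquad W=\sum_jm_ja_j, \tag{7}$$
with $\varphi$ a polynomial and integers $m_j\ge0$. The last formula follows from (6) and $\delta\log(\xi+a_j)=1/(2\xi a_j)$.

A smooth, piecewise algebraic function is analytic, since its one-sided Puiseux series equal its Taylor series. So one formula for $W$ holds on the whole interval.

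This also proves the last assertion of the theorem. If $F$ is the leading term of another solution, then $\delta(F\bar F_0)=0$, so $F/F_0\in\mathbb C(\varepsilon)$. Subtracting and repeating shows that the two solutions differ by a $z$-independent factor in $\mathbb C(\varepsilon)((1/\lambda))$. Evaluation at one $z$ shows that this factor is rational. Thus all polynomial solutions $(B,C)$ of (4) are proportional over $\mathbb C(k,E)$. Divide one by the greatest common divisor of its values. By unique factorization, all others are polynomial multiples of the result, which defines $\mathcal G$.

From now on $v\not\equiv0$.

(c) The next order determines the form of $u$. We claim that
$$\Omega:=uv-\tfrac13\,\partial\big[z^3(2v^3+\dot v)\big]\ \in\ \mathbb C[z]+\sum_ja_j^{-1}\,\mathbb C[a_j^{-2}]. \tag{8}$$
Put $f=F_0/\xi$ and $\tilde f=\bar F_0/\xi$. By (6),
$$8\,\delta\big(F_1/F_0-\bar F_1/\bar F_0\big)=(f+\tilde f)\,\mathcal M(f-\tilde f)/N .$$
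Work modulo $\delta$-derivatives of functions rational in $\xi$ whose denominators are powers of $\xi$ and $N$. Since $\mathcal M$ is skew-adjoint, $f\mathcal Mf$ and $\tilde f\mathcal M\tilde f$ drop out. Integration by parts and (6) reduce the rest to
$$\frac{-4z^3(\delta\tilde f\,\delta^2f-\delta f\,\delta^2\tilde f)-4u(\tilde f\delta f-f\delta\tilde f)}{N}
=\frac{4z^3(2v^3+\dot v)}{\xi^5}-\frac{8uv}{\xi^3}\equiv-\frac{8\Omega}{\xi^3}.$$
Hence $\Omega/\xi^3=\delta(R/\xi)$, that is,
$$(z-\varepsilon)\dot R-R/2=\Omega,$$
with $R$ rational in $\varepsilon$.

A pole of $R$ at $\varepsilon=z$ could not cancel. If the principal part at $-\beta_j$ is $\sum_iR_i(\varepsilon+\beta_j)^{-i}$, then $(a_j^2\partial-\frac12)R_i=\dot R_{i+1}$. Descending induction gives $R_i\in a_j\mathbb C[a_j^{-2}]$, and this principal part contributes $-\dot R_1$ to $\Omega$. The same induction shows that the polynomial part of $R$ has coefficients in $\mathbb C[z]$. This proves (8).

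Thus $u$ is algebraic and analytic. Both $u$ and $v$ lie in the field $\mathcal K$ generated by $z$ and those $a_j$ that occur in $v$ or $\Omega$.

Take $(B,c)$ without a common factor. Its coefficients also lie in $\mathcal K$. Indeed, the coefficients of $B,\dot B,\ddot B,c$ obey a first-order linear system with linear constraints over $\mathcal K$, and by (b) its solution space is one-dimensional. Adjoining derivatives of the constraints until they stabilize gives algebraic linear equations over $\mathcal K$ with a one-dimensional kernel. All ratios of coefficients therefore lie in $\mathcal K$, and the leading coefficient of $F_0$ is constant.

We may now expand (5) at any complex $z$, on any sheet of $\mathcal K$.

(d) We next show that $W$ has at most two terms. Fix a point $z=-\beta\ne0$, and put
$$\eta=z+\beta,\qquad E'=E+\lambda\beta,\qquad B=\sum_{n\ge n_0}b_n\eta^n,\qquad n\in\tfrac12\mathbb Z,\quad b_{n_0}\ne0 .$$
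Write $\Phi=(\xi+\eta^{1/2})^mG$, allowing $m=0$ for the moment. At $\eta=0$ the even and odd parts $G_\pm(\xi)$ of $G$ are coprime, and $G_+(0)\ne0$. The coefficients of $\eta^0$ and $\eta^{1/2}$ in $B_0$ are $\varphi\,\xi^{m-2}$ times
$$(\xi G_+,\ mG_-)\quad(m\text{ odd}),\qquad(\xi G_-,\ mG_+)\quad(m\text{ even}). \tag{9}$$
They do not both vanish, so $n_0\le\frac12$.

A term $\gamma\eta^\mu$ in $u$ acts in (5) by
$$\eta^n\mapsto-(4n+2\mu)\gamma\,\eta^{n+\mu-1}. \tag{10}$$
If the leading exponent of $u$ were below $-2$, this term could not cancel at $n=n_0$. So $u=\gamma_2\eta^{-2}+O(\eta^{-3/2})$. The most singular part of (5) is then $\eta^n\mapsto T_3(n)\eta^{n-3}$, with
$$T_3(n)=-4(n-1)\big[\beta^3n(n-2)+\gamma_2\big].$$
The equation $T_3(n_0)=0$ gives
$$\gamma_2=\beta^3(1-\theta^2/4),\qquad\text{where }\theta=2-2n_0 . \tag{11}$$
Also $T_3(n)\ne0$ for $n_0<n<1$.

Now let $m>0$. Give $\eta,E',\lambda$ the weights $-1,2,3$. The integration constant in $c$ enters (5) only from order $\eta^{-1/2}$ on. For $n\le\frac12$ the recursion therefore gives $b_n=b_{n_0}\pi_n$, where $\pi_n(E',\lambda)$ is a polynomial of weight at most $n-n_0$. Its degree is at most $(n-n_0)/2$. Equality holds when $n-n_0$ is even, since the pure power of $E'$ then has a product of nonzero factors as its coefficient.

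Let $n_1$ be the largest $n\le\frac12$ with $n-n_0$ even. By (9), $b_0$ or $b_{1/2}$ has the full degree $t$, hence so does $b_{n_1}$. As $B_0$ has no pole, only two cases are possible.

- If $n_1=\frac12$, then $\theta\equiv1\pmod4$ and $b_0$ has degree below $t$. By (9), $m$ is even and $G=1$.
- If $n_1=0$, then $\theta\equiv2\pmod4$. The parts of degree $-n_0/2$ in $\pi_0$ and $\pi_{1/2}$ are both multiples of $E'^{-n_0/2}$. So the second entry of (9) is a constant times the first. This forces $m$ odd and $\deg G\le1$.

Applying this at every nonzero $\beta_j$ with $m_j>0$ leaves
$$W=ma,\qquad\text{or}\qquad W=ma_1+a_2\quad(m\text{ odd},\ \beta_1\ne0,\ \text{and }m=1\text{ or }\beta_2=0). \tag{12}$$

(e) The exponent at a point with $m>0$ is severely restricted:
$$\theta\in\{1,2,5\},\qquad\text{or}\qquad(\theta,m)=(6,3)\text{ or }(9,6). \tag{13}$$
Suppose $\theta\ge6$. For odd $m$ put $d=1$ and $\theta=4\ell+2$. Since $T_3(1)=0$, the equation that would determine $b_1$ is a constraint. For even $m$ put $d=2$ and $\theta=4\ell+5$. Here the constraint is $b_{-1/2}=0$, because $v=m/(2\eta^{1/2})$ and $c$ contains no logarithm.

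The part of (5) of highest weight acts by
$$\eta^n\mapsto T_3(n)\eta^{n-3}+4nE'\eta^{n-1}+2\lambda\,\frac{m^2-(2n+1)^2}{2n+1}\,\eta^n .$$
In either constraint, take the term of highest weight that is linear in $\lambda$. It is a sum over the ways of climbing from $n_0$ to $1$, or to $-\frac12$, by steps of length 2 and one step of length 3. If the long step starts at $n=-(h+1)/2$, the result is
$$\sum_{h=3d,\,3d+4,\dots,\,\theta-3}\tau(h)\,\frac{h^2-m^2}{h}=0. \tag{14}$$
There are $\ell$ terms. We normalize $\tau(3d)=1$, and comparison of neighbouring paths gives
$$\frac{\tau(h+4)}{\tau(h)}=\frac{(n+1)T_3(n)}{(n-2)T_3(n+1)}
=\frac{(h-1)(h+3)(\theta-h-3)(\theta+h+3)}{(h+1)(h+5)(\theta-h-1)(\theta+h+1)} . \tag{15}$$

For $\ell=1$, (14) gives $m=3d$, the two exceptional pairs in (13). For $d=\ell=2$ it gives $m^2=540/11$, which is impossible. In general $h\tau(h)$ is positive and decreasing, because $(h-1)(h+3)(h+4)=h(h+1)(h+5)-12$. Hence
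$$m^2=\frac{\sum h\tau(h)}{\sum\tau(h)/h}\le9d^2\ell . \tag{16}$$

For the remaining cases we use the theorem of Breusch and Erdős [2]: for every integer $n\ge7$ there is a prime $p\equiv3\pmod4$ with $n<p<2n$. The prime 7 extends this to $n\ge4$. Apply it with $n=2\ell+1$ if $d=1$, and with $n=\ell+1$ if $d=2$. Then
$$\theta/2<dp\le\theta-3,\qquad p\ge\max(7,\ell+2).$$
The only $h$ in (14) divisible by $p$ is $h=dp$. Moreover, $p$ divides no factor of the numerator of (15) for $h<dp$, and none of the denominator for $h\ge dp$:

- For $d=1$ all eight factors are even and below $4p$. Only $\theta+h+1$ can equal $2p$, and this requires $h<p$.
- For $d=2$ and $h<2p$, the numerator factors are $1,1,0,2$ modulo 4. They lie in $(0,2p)$, $(0,2p)$, $(0,4p)$, $(2p,6p)$ respectively.
- For $d=2$ and $h\ge2p$, the denominator factors are $3,3,2,0$ modulo 4. They lie in $(2p,4p)$, $(2p,4p)$, $(0,2p)$, $(4p,8p)$ respectively.

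So $\tau(dp)$ has minimal $p$-adic valuation. Unless $p\mid m$, the term $h=dp$ in (14) has strictly smaller valuation than every other term, which is impossible. Thus $dp\mid m$, and (16) gives $p^2\le9\ell$. This contradicts $p\ge\max(7,\ell+2)$ and proves (13).

(f) A root $a_j$ with $m_j=0$ and $\beta_j\ne0$ cannot occur in $\Omega$. Suppose it does, and choose a sheet on which $v\ne0$ at $z=-\beta_j$. There $u$ is a power series in $\eta$ plus a series of half-odd powers that begins with $\gamma\eta^\mu$. By (d) and (11), $\mu>-2$ and $n_0=0$.

Apart from the integration constant in $c$, the highest-weight part of (5) is now
$$M_0=-4\beta^3\partial^3-4(\lambda\eta-E')\partial-2\lambda .$$
Let $B^*$ be the highest-weight part of $B$, a finite sum. Then $M_0B^*$ is independent of $\eta$. So is $B^*$, since $M_0$ preserves the largest exponent.

Let $X$ be the highest-weight part of the half-odd terms of $B$. By (10), $M_0X=2\mu\gamma\,\eta^{\mu-1}B^*$. But if the exponents in $X$ range from $n'$ to $n''$, then $M_0X$ contains both $\eta^{n'-3}$ and $\eta^{n''}$. This is a contradiction.

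(g) It remains to examine $z=\infty$ and $z=0$. By (7), the leading coefficient of $B_0$ in $\varepsilon$ is a nonzero constant times $1$ or $W$, according as $\sum m_j$ is odd or even.

At $z=\infty$, (12) then shows that $B\sim z^n$ with $n\ge-\frac12$. If $u\sim z^\mu$ with $\mu>1$, the term (10) is nonzero and dominates (5). Hence $u=O(z)$ on every sheet, and the polynomial part of $\Omega$ is constant.

At $z=0$ we have $B\sim z^n$ with $n\le0$, except that $n=\frac12$ is possible for $W=\pm m/r$ with $m$ even. If $u\sim z^\mu$ with $\mu<0$, then (10) dominates and forces $\mu=-2n$. So $u$ is bounded, apart from the possibility $u\sim1/z$, $B\sim z^{1/2}$ in that exceptional case.

Together with (f), this shows that only the roots present in $W$ occur in $\Omega$.

(h) Consider now $W=ma$, with $\eta=a^2$. By (8), (d) and (g), up to a constant,
$$u=\frac{m^2-1}4\,\eta+\alpha a+\frac{\gamma_1}\eta+\frac{\gamma_2}{\eta^2}.$$
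If $\beta=0$, then $\gamma_2=0$, and also $\gamma_1=0$ unless $m$ is even. If $\beta\ne0$, a pole of $B$ at $z=0$ would leave $4E\dot B$ uncancelled. So in all cases $B$ is a Laurent polynomial in $a$.

System (5) now says that $b_{-1/2}=0$ and that $\mathcal TB$ is a multiple of $\eta^{-1/2}$, the multiple being absorbed by the integration constant in $c$. Here
$$\mathcal T\eta^n=-\alpha(4n+1)\eta^{n-1/2}+\sum_{i=0}^3T_i(n)\,\eta^{n-i}, \tag{17}$$
$$T_0(n)=\frac{[(2n+1)^2-m^2]\,[(2n+1)^2-4\lambda]}{2(2n+1)},$$
$$T_1(n)=4n(E'-3\beta n^2),\qquad T_2(n)=2(2n-1)\big[3\beta^2n(n-1)-\gamma_1\big].$$

We first exclude the exceptional pairs in (13). Rescale $r$ so that $\beta=1$, and put $n=n_0$, $b_n=1$. In both cases $T_0(n)=0$ and $T_3(n+3)b_{n+3}=0$, so
$$T_3(n+1)b_{n+1}+T_2(n)=0,\qquad T_3(n+2)b_{n+2}+T_2(n+1)b_{n+1}+T_1(n)=0,$$
$$T_2(n+2)b_{n+2}+T_1(n+1)b_{n+1}=0. \tag{18}$$
For $(6,3)$, the coefficient of $E'$ in (18) forces $\gamma_1=12$, and the left side then equals $27/2$. For $(9,6)$ it forces $\gamma_1=1785/52$, and the left side equals $211680/2197$. Both cases are impossible.

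For $\theta=2$ or $5$, the coefficient of $\eta^{n_0-2}$ gives $T_2(n_0)=0$. With (11), the possibilities for $\beta\ne0$ are
$$\theta=1:\ \gamma_2=\tfrac34\beta^3;\qquad\theta=2:\ \gamma_1=\gamma_2=0;\qquad\theta=5:\ \gamma_1=\tfrac{45}4\beta^2,\ \gamma_2=-\tfrac{21}4\beta^3 .$$

Next, $\alpha=0$ unless $m=1$ or $\beta=\gamma_1=0$. Outside these cases put $n_*=0$ for even $m$ and $n_*=\frac12$ for odd $m$. The expansion at $\eta=0$ gives $b_{n_*}=0$: either $B$ starts at $\eta^{1/2}$, or $n_*-n_0\in\{\frac12,\frac32\}$, while $\alpha$ first enters the equation for $b_{n_0+5/2}$.

On the other hand, the largest exponent in $B$ is the root $n=(m-1)/2$ of $T_0$. Solve (17) downwards from there. The highest power of $E'$ in $b_{n_*}/b_{(m-1)/2}$ comes from paths made of unit steps and one half step. For large positive $\lambda$, each path contributes $\alpha$ times a nonzero number of the same sign. Hence $\alpha=0$. Only families I–V remain.

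Conversely, each of these families has a charge. It suffices to solve over $\mathbb C(\lambda,E)$ and clear denominators. For II take $B=1$. For I, III and IV consider the span of the $\eta^n$ with $0\le n\le(m-1)/2$, where $n$ runs respectively over $\frac12\mathbb Z$, $\mathbb Z$ and $\frac12+\mathbb Z$. By (17), $\mathcal T$ preserves this span modulo $\eta^{-1/2}$. It is triangular with the zero diagonal entry $T_0(\frac{m-1}2)$, so it has a kernel.

For V take the exponents $-\frac32,\frac12,\frac32,\dots,\frac{m-1}2$. Here $T_2$ vanishes at $-\frac32,\frac12,\frac52$, and $T_3$ at $-\frac32,\frac72$. For $m=2$ there is one equation in two unknowns. For $m\ge4$ there are $m/2+1$ equations in as many unknowns. The equations at $\eta^{-5/2},\eta^{-3/2},\eta^{1/2}$ are
$$\begin{pmatrix}0&T_3(\frac12)&T_1(-\frac32)\\ T_3(\frac32)&0&T_0(-\frac32)\\ T_1(\frac32)&T_0(\frac12)&0\end{pmatrix}
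\begin{pmatrix}b_{3/2}\\ b_{1/2}\\ b_{-3/2}\end{pmatrix}=0 .$$
This matrix is antisymmetric, hence singular. One equation is redundant, and a nonzero solution exists.

(i) Finally let $W=ma_1+a_2$. We begin with existence.

For VI take $B=W$ and $\lambda c=\frac12\lambda(W^2-\beta_1-\beta_2)-E$. Given $C'=DB$, the second equation of (4) says that
$$C^2-SB^2+\tfrac12BB''-\tfrac14B'^2$$
is constant. This follows from $W'/W=-2\chi$ and $W^2+(\beta_1-\beta_2)^2/W^2=4z+2\beta_1+2\beta_2$. The resulting charge has second order:
$$\mathcal G=s\Big[-\partial_r^2+K\big(W\partial_r+\tfrac12W'\big)-K^2a_1a_2+u\Big]. \tag{19}$$

For VII we may take $a_2=1/r$ after conjugating by $s$. Write $\beta=\beta_1$ and $\eta=a_1^2$. With $\omega=k/r-\chi$, the potential in $H_k$ is $\omega^2+\omega'$, and $\partial_r-\omega$ intertwines it with $\omega^2-\omega'$. Passing from there to $H_{-k}$ requires (4) with
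$$S=k(k+1)z+\chi^2-E,\qquad D=(kma_1+\chi)'.$$
Put $\kappa=k+\frac12$. After a shift of $E'$, the operator to be annihilated is (17) with $\lambda=\kappa^2$, $\alpha=\gamma_2=0$ and $\gamma_1=m^2\beta^2/4$, plus
$$\eta^n\mapsto\frac{m^2\kappa\beta\,n}{n^2-\frac14}\,\eta^{n-1}+\frac{m^2\beta^2}{2(2n-1)}\,\eta^{n-2}.$$
The negative powers cancel for $n=0$ and $n=1$. So polynomials of degree at most $(m-1)/2$ are preserved, and the triangular argument again gives a kernel. Composing the two intertwiners gives a charge.

For necessity, let $u_*=\chi^2-\chi'$ and let $u$ be any potential with a charge. Both satisfy (8), so $(u-u_*)v$ is a constant plus negative odd powers of $a_1$ and $a_2$.

Suppose first that $\theta=2$ at each nonzero $\beta_j$, as is the case for $u_*$. Write $u=u_3\eta^{-3/2}+u_2\eta^{-1}+\cdots$ there. The two lowest orders of (5) are
$$T_3(\tfrac12)b_{1/2}+3u_3b_0=0,\qquad u_3b_{1/2}+2u_2b_0=0. \tag{20}$$
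Since $(u-u_*)v$ has no term $a_j^{-4}$, the two potentials have the same $u_3$. By (20) they have the same $u_2$, so there is no term $a_j^{-3}$ either. If $\beta_2=0$, the same conclusion at $a_2=0$ follows from (g). After adding a constant to $u$,
$$(u-u_*)\,v=\alpha+\gamma/a_2 .$$

If $m=1$, there is a sheet with $v\sim z^{-3/2}$ at infinity, and $u=O(z)$ forces $\alpha=0$. Then $u-u_*=\gamma+\gamma(\beta_1-\beta_2)/W^2$, which is family VI.

If $m\ge3$, then $v$ has two simple zeros over $z=\beta_1/(m^2-1)$, with opposite values of $a_2$. Equation (20), applied there with $u_3=0$, excludes a simple pole of $u$. Hence $\alpha=\gamma=0$, which is family VII.

The only case left is $\theta=6$ with $W=3a_1+1/r$. Scale to $\beta_1=1$ and put $y=ra_1$, so that $r^2=y^2-1$. Regularity at the two zeros of $v$, together with (11), gives up to a constant
$$u=u_*+(y-3)\big(\tfrac83y^{-4}+\gamma y^{-2}\big).$$
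The equations $H_{\pm k}\psi=E\psi$ have exponents $-2$ and $4$ at $y=0$.

Their solutions cannot contain logarithms. For generic $k$ and $E$, $q$ is a bijection between the solution spaces and commutes with the local monodromy. If logarithms occurred, $q$ would map the solution $\psi=O(y^4)$ to one of the same order. For a second solution $\tilde\psi$, the function $B$ is proportional to $\psi\,q\tilde\psi-\tilde\psi\,q\psi$. It would then vanish at $y=0$, contrary to $n_0=-2$.

So there is a solution $\sum_{j\ge0}\psi_jy^{j-2}$ with $\psi_0=1$. Putting $x=k-\frac12$, its recursion is
$$j(6-j)\psi_j=\sum_{i\ge1}U_i\psi_{j-i}-(j-4)(j-5)\psi_{j-2}, \tag{21}$$
$$U_1=\tfrac{25}6,\quad U_2=-\tfrac94-3\gamma,\quad U_3=3x+\gamma,\quad U_5=3x,\quad U_6=-x^2-2,\quad U_4=U_6-E .$$
The right side must vanish for $j=6$. Its coefficient of $U_4$ is $-3\gamma/4$, so $\gamma=0$ and $U_4$ may be set to zero. Then
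$$\psi_1=\tfrac56,\qquad\psi_2=-\tfrac{43}{72},\qquad\psi_3=\tfrac x3-\tfrac{2605}{3888},$$
and the coefficients of $x$ in $\psi_4,\psi_5$ are $\frac{35}{72},\frac{1073}{2160}$. The coefficient of $x$ on the right of (21) at $j=6$ is then $40/81\ne0$. This contradiction completes the proof. ∎

For $V_1=0$ we have $W=1/r$, and the table leaves only $V_0=\alpha/r$ plus a constant. With $\vec A=\frac12(\vec p\times\vec L-\vec L\times\vec p)+\frac\alpha2\,\vec r/r$, one has
$$\vec\sigma\cdot\vec A=-s\,\big(K\partial_r-K^2/r-\alpha/2\big). \tag{22}$$
For $\alpha\ne0$ the coefficients have no common factor, so this operator is $\mathcal G$. Hence *every conserved pseudoscalar of hydrogen, of any order, is $\vec\sigma\cdot\vec A$ times a polynomial in $H$ and $K$*.

For the other fields in the table, (7) gives the quantization rule
$$\lim_{r\to0}r^2V_1(r)\in\mathbb Z . \tag{23}$$
The degree of $F_0$ in $\xi$ cannot exceed the order of $q$, so every charge has order at least $\sum m_j$. No classification at a fixed order can therefore contain all of any of the series I, III, IV, V and VII. For real constants with $\beta,\beta_j\ge0$, all the potentials I–VII are real and smooth on $0<r<\infty$.

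These results justify the choice of operator in [1], but not its interpretation as a monopole strength. In Maxwell theory the magnetic field of a bound state is the curl of a vector potential, so its flux through any enclosing surface vanishes.

The operator $\vec\sigma\cdot\vec A$ is the nonrelativistic form of the Johnson–Lippmann operator and is a known supercharge of hydrogen [3]. Khachidze and Khelashvili [4] singled out the Coulomb field for the Dirac equation within a fixed ansatz for such an operator. For the present Hamiltonians, Winternitz and Yurduşen [5] treated integrals of first order, and Désilets, Winternitz and Yurduşen [6] those of second order. Later work covers second-order tensors and first-order pseudoscalars for two spins [7]. The pseudoscalar analysis in [6] retains particular solutions of a nonlinear equation for $V_1$, corresponding to $W=0$ and to $W=ma$ with $m\le2$. It thus omits the second-order charge (19). The potentials I belong to a known superintegrable family [8], and the charges of I and of IV with $\beta=0$ can be built from the usual radial ladder operators [9]. The polynomial invariant $N$ and the general form of a second-order intertwiner are familiar from nonlinear supersymmetry [10], and constraining a potential by the absence of logarithms is in the spirit of [11]. To our knowledge, what is new is the completeness of the list at all orders, the series III–V with $\beta\ne0$ beyond second order, and the families VI and VII.
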